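# Mutation-Driven Exploration for Last-Iterate Convergence in Markov Games without Coverage

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether two players can learn an unknown zero-sum Markov game while keeping the strategies they actually play close to equilibrium in every episode. Existing last-iterate rates from sampled play either assume that the dynamics carry the players to every state or scale with the size of the game tree. We remove both restrictions for episodic games. Our method, mutation-driven exploration (MDE), pulls an exploratory policy toward an adaptive reference strategy, with a strength set by a certificate of that policy's exploitability. When actions are observed, MDE attains the optimal rate $\tilde O(t^{-1/2})$. Under bandit feedback, where the opponent's actions are hidden, it attains $\tilde O(t^{-1/4})$, and this exponent is optimal among rules that learn from states and rewards. Both bounds hold for all episodes simultaneously and are polynomial in the horizon and the numbers of states and actions. The algorithms need only linear programming and use no communication or shared randomness.

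## 1 Introduction

This paper concerns equilibrium learning in two-player zero-sum Markov games with unknown rewards and transitions. Sample-efficient self-play algorithms for these games are well known [Bai and Jin, 2020; Liu et al., 2021]. They control cumulative regret or the quality of a policy reported at the end. The policies played along the way may still be highly exploitable in arbitrarily late episodes. A *last-iterate* guarantee excludes this.

For matrix games, last-iterate rates of $\tilde O(t^{-1/2})$ are known with observed actions [Hait et al., 2026; Zhang, 2026a], and $\tilde O(t^{-1/4})$ under bandit feedback [Fiegel et al., 2026]. For Markov games, the best rate is $\tilde O(t^{-1/4})$ [Zhang, 2026b]. Like the earlier result of Cai et al. [2023], it assumes that *every* stationary policy pair reaches *every* state in bounded expected time. Such a coverage assumption removes the need to explore the state space. Without it, a state may be reachable only if both players take a long sequence of apparently poor actions, which is just the behavior that a last-iterate guarantee restricts.

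We resolve this conflict using a mixing scheme that resembles an idea of Abe, Sakamoto, and Iwasaki [2022]. They stabilize learning in matrix games by mutating strategies toward a reference strategy, and they remove the resulting bias by repeatedly replacing the reference. Our scheme mixes exploratory policies with a certified reference. For every episodic game with horizon $H$, $S$ states in total, and $A$ and $B$ actions, we prove three results.

1. With observed actions, the exploitability in episode $t$ is $\tilde O(H^{7/2}S\sqrt{AB}\,t^{-1/2})$.
2. Under bandit feedback, it is $\tilde O(H^{3/2}S^{3/2}\sqrt{AB}\,t^{-1/4})$.
3. The first exponent is optimal. The second is optimal among rules that, like ours, learn only from states and rewards.

To our knowledge, in either feedback model, these are the first last-iterate rates for general episodic zero-sum Markov games that are polynomial in $H,S,A,B$ and involve no coverage parameter.

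## 2 Related Literature

**Regret and output guarantees.** Bai and Jin [2020] obtain $\sqrt T$ regret by optimistic planning, which solves a general-sum Nash problem at each state. Xie et al. [2020] and Liu et al. [2021] avoid that hard computation by sampling correlated actions. Our players randomize independently, so we need a different planner. We use policy certificates [Dann et al., 2019] and, as Liu et al. [2021] do, keep the profile with the best certificate.

**Last-iterate convergence.** Under the hitting-time assumption, Cai et al. [2023] obtain $\tilde O(t^{-1/(9+\nu)})$ for any $\nu>0$, and Zhang [2026b] obtains $\tilde O(t^{-1/4})$. Without it, Cai et al. prove only *path convergence*, a time-averaged notion. Those papers treat discounted games on a single trajectory. We treat episodes, because with neither coverage nor resets the initial state might be seen only once.

Fiegel et al. [2026] cover extensive-form games. Their bound grows with the number of action sequences, which is exponential in $H$ for an unrolled Markov game. For a single agent, Liu et al. [2024] obtain $\tilde O(t^{-1/2})$ with deterministic policies by a computationally inefficient method. Fiegel et al. [2025] state a $t^{-1/4}$ lower bound for uncoupled learning in matrix games. Our lower bound is in the same spirit and does not rely on theirs.

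**Mutation and reference strategies.** We take our terminology from Abe et al. [2022], and our mixing step and reference update resemble their mutation term and adaptive reference, the latter of which is related to a method of Perolat et al. [2021]. Their Lyapunov analysis uses the bilinear payoff of a matrix game, and our analysis is different. Mixing with a trusted baseline also appears in safe bandits [Khezeli and Bitar, 2020] and in the matrix-game algorithm of Zhang [2026a]. Cai et al. [2025] recover feedback for one component of a mixture by subtraction, and we use a two-sided version of this. We also use the $(1+1/H)$ recursion of Azar et al. [2017] and the determinant potential of linear bandits [Abbasi-Yadkori et al., 2011].

## 3 Preliminaries

### 3.1 Episodic Zero-Sum Markov Game

The $S$ states are partitioned into $H$ nonempty layers, and the first layer is $\{s_1\}$. A terminal state follows layer $H$. At state $s$, the players simultaneously choose $a\in[A]$ and $b\in[B]$. A reward in $[0,1]$ and a state in the next layer are then drawn from a fixed law depending on $z=(s,a,b)$. The mean reward is $r(z)$ and the transition law is $P(\cdot\mid z)$. We assume nothing else about $P$.

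Player 1 maximizes the expected total reward $V(x,y)$, and player 2 minimizes it. A *Markov policy* $x$ specifies an action distribution $x_s$ at each state. The *mixture* $(1-p)x+px'$ tosses a private coin at the start of the episode and follows $x'$ throughout with probability $p$, and $x$ otherwise. The law of the trajectory is bilinear in the two players' mixtures.

### 3.2 Nash Equilibrium and Exploitability

Backward induction gives the value $V^*$ and optimal Markov policies. Define
$$\mathrm{loss}_1(x)=V^*-\min_{y'}V(x,y'),\qquad \mathrm{loss}_2(y)=\max_{x'}V(x',y)-V^*,$$
where deviations may depend on the whole history. Set $\mathrm{exploit}(x,y)=\mathrm{loss}_1(x)+\mathrm{loss}_2(y)$. It lies in $[0,H]$ and vanishes exactly at Nash equilibria.

Each loss is nonnegative and convex under mixtures. Against a Markov policy, some best response is a deterministic Markov policy.

### 3.3 Problem Setting

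The players know the layers, $A$, $B$, and a confidence level $\delta\in(0,1)$. Before episode $t$ they select strategies $\pi^t=(\pi_1^t,\pi_2^t)$, which they execute with independent randomness. Both see the states and rewards.

With **observed actions**, they also see each other's actions. Under **bandit feedback**, they do not. A rule is **public** if $\pi^t$ depends only on past states and rewards, and possibly on random seeds independent of the game.

We seek a bound on $\mathrm{exploit}(\pi^t)$ that holds for all $t$ on a single event of probability at least $1-\delta$.

### 3.4 Other Notation

Let $Z=SAB$. For a matrix $C$, write $C(x,y)=x^\top Cy$, identifying actions with unit vectors. For a nonnegative vector $w$, let $|w|$ be the sum of its entries. We write $(Pf)(z)=\sum_{s'}P(s'\mid z)f(s')$ and $\|v\|_\Lambda^2=v^\top\Lambda v$.

Expectations under a profile $\sigma$ are $\mathbb E^\sigma$ in the true game and $\hat{\mathbb E}^\sigma$ in an estimated game. The triple visited in layer $h$ is $z_h=(s_h,a_h,b_h)$.

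## 4 Mutation-Driven Exploration

The mutation term of Abe et al. [2022] is $\dot\pi=\mu(c-\pi)$, where $c$ is the reference strategy. Started at a policy $\sigma$, its flow passes through the mixtures $(1-p)c+p\sigma$. MDE plays such mixtures.

The following intuition guides the choice of $p$. Suppose that the reference has exploitability $g$ and that player $i$'s exploratory policy has loss $\Gamma_i$. That player can afford $p_i=g/\Gamma_i$, so both explore together with probability $g^2/(\Gamma_1\Gamma_2)$. If the squared uncertainty they then encounter is of order $\Gamma_1\Gamma_2$, each episode yields information of order $g^2$, however poor the exploratory policies are. This gives $g\approx t^{-1/2}$. The main task is to construct such policies.

### 4.1 Algorithm

Each player runs a copy of Algorithm 1 on the commonly observed data, with the same deterministic tie-breaking. The two copies therefore agree without communication.

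> **Algorithm 1 (MDE).** Let $c$ be the uniform profile and let $g=H$. In each round:
>
> 1. A planner returns a Markov *candidate* profile $\rho$ with a certificate $G>0$, and a Markov *probe* profile $\sigma$ with numbers $\Gamma_1,\Gamma_2\ge\min\{G,H\}$.
> 2. If $G<g$, set $(c,g)\leftarrow(\rho,G)$.
> 3. Set $p_i=g/\Gamma_i\le1$.
> 4. *With observed actions*, player $i$ plays $(1-p_i)c_i+p_i\sigma_i$ for one episode.
>    *Under bandit feedback*, for each $m\in\{0,1\}^2$ in turn, player $i$ plays $(1-m_ip_i)c_i+m_ip_i\sigma_i$ for a block of episodes.

### 4.2 Planner with Observed Actions

Before episode $t$, let $n(z)$ be the number of visits to $z$. Let $\hat r,\hat P$ be the empirical estimates, with arbitrary valid values when $n(z)=0$. Put
$$\iota_t=(S+2)\ln(t+1)+\ln(6Z/\delta),\qquad L=L_t=1+\lceil\log_2t\rceil,\qquad R=2H^3L.$$
The *uncertainty* $u(z)$ is $\min\{1,\sqrt{\iota_t/n(z)}\}$ rounded up to an integer power of two. It takes one of the values $u_j=2^{j-L}$, $j\in[L]$.

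Let $\hat V(s)$ be the minimax value of the estimated game from $s$. The matrix
$$Q_s(a,b)=\hat r(s,a,b)+(\hat P\hat V)(s,a,b)-\hat V(s)$$
has value zero. Call a Markov policy $y$ *$\ell$-safe* if $Q_s(a,y_s)\le\ell$ for all $s,a$. Call $x$ $\ell$-safe if $Q_s(x_s,b)\ge-\ell$ for all $s,b$.

A safe policy may still be exploitable in the true game, because the opponent can steer toward uncertain states. The next subroutine adds a small mutation at each state to discourage this. We describe it for player 2. For player 1, exchange the roles and replace each reward $r$ by $1-r$.

**Mutate$(y)$.** Set $I_j=0$ at the terminal state for all $j\in[L]$, and process the layers backward. At state $s$, define
$$C_j(a,b)=Hu_j\mathbf 1\{u(s,a,b)=u_j\}+(\hat PI_j)(s,a,b).$$
Start from $y^0=y_s$. For $j=1,\dots,L$, solve the linear program
$$M_j=\max\{C_j(\xi,y^{j-1}):\ \xi\text{ a distribution on }[A],\ Q_s(\xi,b)\ge-Ru_j\ \text{for all }b\}.\tag{1}$$
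It is feasible because $Q_s$ has value zero. Let $\xi_s^j$ be a maximizer. By linear programming duality, an optimal dual vector $w^j\in\mathbb R^B_{\ge0}$ satisfies
$$C_j(a,y^{j-1})+Q_s(a,w^j)+Ru_j|w^j|\le M_j\quad\text{for all }a.\tag{2}$$
Set $y^j=y^{j-1}+w^j$. After step $L$, set
$$\tilde y_s=y^L/|y^L|,\qquad I_j(s)=C_j(\xi_s^j,\tilde y_s).$$
Once all states are processed, return $(\tilde y,I,\xi,\lambda)$. Here $I=\sum_jI_j(s_1)$, and $(\xi,\lambda)=(\xi^j,u_j)$ for an index $j$ maximizing $I_j(s_1)$.

Thus $\tilde y_s$ is $y_s$ mutated toward a distribution proportional to $\sum_jw^j$, and $\xi$ is a policy of the *other* player.

**The planner.** Apply Mutate to each player's $0$-safe optimal policy in the estimated game. The two mutated policies form the candidate $\rho$. Let $(\tau_0,I^0,\xi_0,\lambda_0)$ be the output with the larger value of $I$, and set $G=2I^0$. For $k=0,1,\dots$, compute
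$$(\tau_{k+1},I^{k+1},\xi_{k+1},\lambda_{k+1})=\mathrm{Mutate}(\xi_k),$$
and stop at the first $k$ with $I^{k+1}\le HR\lambda_k$.

The policies $\tau_k$ and $\tau_{k+1}$ belong to different players, and they form the probe $\sigma$. Their numbers $\Gamma_i$ are $3I^k$ and $3HR\lambda_k$, respectively.

### 4.3 Planner under Bandit Feedback

Describe a game by vectors $\theta_s^o\in[0,1]^{AB}$, indexed by action pairs. The vector $\theta_s^0$ lists the mean rewards at $s$. For a state $o$ in the next layer, $\theta_s^o$ lists the probabilities of moving to $o$. There are at most $S+1$ indices $o$ for each $s$.

We maintain a polytope $\Theta$ of games, initially all of them, and $AB\times AB$ matrices $\Lambda_s$, initially the identity. In round $k$, choose an estimated game $\hat\theta\in\Theta$. (If $\Theta$ is empty, play $c$ forever.) For a Markov profile $\pi=(x,y)$, define
$$\gamma_k=(S+1)\sqrt{AB+16k},\qquad u^\pi(s)=\min\{1,\gamma_k\|x_s\otimes y_s\|_{\Lambda_s^{-1}}\},\qquad J(\pi)=\hat{\mathbb E}^\pi\sum_hu^\pi(s_h).$$

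The candidate $\rho$ is a Markov equilibrium of $\hat\theta$. The probe $\sigma$ maximizes $J$ over the profiles in which one player deviates from $\rho$ to a deterministic Markov policy. It is found by two dynamic programs.

Set $G=2HJ(\sigma)$. Set $\Gamma_i=H$ for the deviating player and $\Gamma_i=G$ for the other, so that $p_1p_2=g^2/(HG)$. Each of the four blocks has $N_k$ episodes, where
$$\alpha_k=\frac{J(\sigma)}{2HS\gamma_k},\qquad \eta_k=\frac{\alpha_kp_1p_2}{4}=\frac{g^2}{16H^3S\gamma_k},\qquad N_k=\left\lceil\frac{\ln(8Sk/\delta)}{\eta_k^2}\right\rceil.$$

Let $f$ be a function of an episode's states and rewards, and let $\bar f_m$ be its average over block $m$. We estimate $\mathbb E^\sigma f$ by
$$\hat f=\frac{\bar f_{11}-(1-p_2)\bar f_{10}-(1-p_1)\bar f_{01}+(1-p_1)(1-p_2)\bar f_{00}}{p_1p_2}.\tag{3}$$
For each state $s$, apply (3) to the following functions:

- the indicator of visiting $s$, giving $\hat d(s)$ after clipping to $[0,1]$;
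- the reward collected at $s$ (zero if $s$ is not visited), giving $\hat F(s,0)$;
- the indicator of a transition from $s$ to $o$, giving $\hat F(s,o)$.

Let $\phi_s=\sigma_{1,s}\otimes\sigma_{2,s}$. To finish the round, add to $\Theta$ the constraints
$$|\hat F(s,o)-\hat d(s)\langle\theta_s^o,\phi_s\rangle|\le2\alpha_k\quad\text{for all }s,o,\tag{4}$$
and add $v_sv_s^\top$ to $\Lambda_s$, where $v_s=\hat d(s)\phi_s/\alpha_k$.

## 5 Theoretical Analysis

We begin with the guarantee for observed actions.

**Theorem 5.1.** *With observed actions, in every episodic zero-sum Markov game, with probability at least $1-\delta$, MDE satisfies, for all $t\ge1$,*
$$\mathrm{exploit}(\pi^t)\le108\sqrt{\frac{H^7Z\,\iota_tL_t^3}{t}}.$$
*Episode $t$ requires $O(SL_t^2)$ linear programs with $O(A+B)$ variables and constraints, and polynomially many further arithmetic operations.*

Taking $B=1$ gives an efficient last-iterate guarantee, with randomized policies, for episodic Markov decision processes. The next theorem needs no record of either player's actions.

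**Theorem 5.2.** *Let $K_t=1+Z\log_2(1+t)$. Under bandit feedback, in every episodic zero-sum Markov game, with probability at least $1-\delta$, MDE satisfies, for all $t\ge1$,*
$$\mathrm{exploit}(\pi^t)\le60\left(\frac{H^6S^4K_t^2\ln(8SK_t/\delta)}{t}\right)^{1/4}.$$
*On the same event, the planner is called at most $K_t$ times up to episode $t$, and each call solves polynomially many linear programs of polynomial size. The rule is public.*

Both exponents are optimal in the following sense.

**Theorem 5.3.** *Let $\epsilon_t>0$ tend to zero. Suppose that in every game with $H=S=1$ and $A=B=2$, a rule satisfies $\mathrm{exploit}(\pi^t)\le\epsilon_t$ for all $t$ with probability at least $3/4$. Then $\epsilon_t\ge1/(8\sqrt t)$ for all large $t$, even with observed actions. If the rule is public, then $\epsilon_t$ is not $o(t^{-1/4})$.*

Theorem 5.3 is proved in Appendix B.1. Both upper bounds start from the following property of mutation. Call a round *valid* if $\mathrm{exploit}(\rho)\le G$ and $\mathrm{loss}_i(\sigma_i)\le\Gamma_i$ for both $i$.

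**Lemma 5.4.** *If all rounds up to and including the current one are valid, every profile played in the current round has exploitability at most $3g$.*

*Proof.* Step 2 of Algorithm 1 preserves $\mathrm{exploit}(c)\le g$. By convexity and nonnegativity, player $i$'s loss is at most $\mathrm{loss}_i(c_i)+p_i\Gamma_i=\mathrm{loss}_i(c_i)+g$. Sum over $i$. ∎

### 5.1 Proof of Theorem 5.1

Define $W(\sigma)=\hat{\mathbb E}^\sigma\sum_hu(z_h)^2$. Lemma A.1 gives an event $\mathcal E$ of probability at least $1-\delta/2$ on which, in every episode,
$$|(r+Pf)(z)-(\hat r+\hat Pf)(z)|\le Hu(z)\quad\text{for all }z\text{ and all }f\text{ with values in }[0,H-1],\tag{5}$$
$$W(\sigma)\le3H^2\,\mathbb E^\sigma\sum_hu(z_h)^2\quad\text{for all Markov profiles }\sigma.\tag{6}$$

The first lemma is the central step. The coefficient of $\sum_jI_j(s)$ in (7) is exactly one. A larger constant would compound exponentially over the layers.

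**Lemma 5.5.** *Let $y$ be $\ell$-safe, with $\ell\ge0$. At every state $s$, Mutate$(y)$ satisfies $\tilde y_s\ge e^{-1/(2H)}y_s$ entrywise, and*
$$\max_a\Big(Q_s+\sum_jC_j\Big)(a,\tilde y_s)\le\ell+\sum_jI_j(s).\tag{7}$$

*Proof.* By its recursion, $I_j(s)$ equals $Hu_j$ times the expected number of visits to triples of uncertainty $u_j$, starting from $s$, under $(\xi^j,\tilde y)$ in the estimated game. Hence $0\le C_j\le H^2u_j$.

Let $x^*$ be optimal in $Q_s$, so that $Q_s(x^*,w^j)\ge0$. Averaging (2) over $a\sim x^*$ gives
$$Ru_j|w^j|\le M_j\le H^2u_j|y^{j-1}|.$$
Therefore $1\le|y^L|\le(1+\frac1{2HL})^L\le e^{1/(2H)}$. Since $y^L\ge y_s$, the first claim follows.

For the second claim, write $y^L=y^{i-1}+\sum_{j\ge i}w^j$ for each $i$. Then
$$\sum_iC_i(a,y^L)=\sum_jC_j(a,y^{j-1})+\sum_j\sum_{i\le j}C_i(a,w^j).$$
The levels $u_i$ increase geometrically, so
$$\sum_{i\le j}C_i(a,w^j)\le2H^2u_j|w^j|\le Ru_j|w^j|.$$
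Also $Q_s(a,y^L)\le\ell+\sum_jQ_s(a,w^j)$. Adding these bounds and applying (2) yields
$$\Big(Q_s+\sum_jC_j\Big)(a,y^L)\le\ell+\sum_jM_j\le\ell+\sum_jC_j(\xi^j_s,y^L),$$
where the last step uses $C_j\ge0$ and $y^{j-1}\le y^L$. Divide by $|y^L|\ge1$. ∎

Next we pass from one state to the whole game.

**Lemma 5.6.** *Let $y$ be $\ell$-safe, with $\ell\ge0$, and let $(\tilde y,I,\xi,\lambda)=\mathrm{Mutate}(y)$. Then $\xi$ is $R\lambda$-safe, and*
$$I\le LH^2\lambda,\qquad \lambda I\le HL\,W(\xi,\tilde y).\tag{8}$$
*If $\ell=0$, then $I>0$. On $\mathcal E$,*
$$\max_xV(x,\tilde y)\le\hat V(s_1)+H\ell+I.\tag{9}$$
*The symmetric statements hold for player 1.*

*Proof.* Safety of $\xi$ is the constraint in (1). Let $D\le H$ be the expected number of visits to triples of uncertainty $\lambda$ under $(\xi,\tilde y)$ in the estimated game. The choice of the maximizing index gives $I\le LH\lambda D$. Since $W(\xi,\tilde y)\ge\lambda^2D$, both parts of (8) follow.

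If $\ell=0$, then (7) at $s_1$ gives $I>0$, because $Q_{s_1}$ has value zero and every entry of $\sum_jC_j$ is positive.

Let $U(s)$ be the true best-response value against $\tilde y$ from $s$. We show by backward induction that, for $s$ in layer $h$,
$$U(s)\le\hat V(s)+(H-h+1)\ell+\sum_jI_j(s).$$
Both sides vanish at the terminal state. For the inductive step, (5) and the induction hypothesis give
$$U(s)\le\max_a(\hat r+Hu+\hat PU)(s,a,\tilde y_s)\le\hat V(s)+(H-h)\ell+\max_a\Big(Q_s+\sum_jC_j\Big)(a,\tilde y_s).$$
Now apply (7). The case $s=s_1$ is (9). ∎

We can now verify the property sought at the start of Section 4.

**Lemma 5.7.** *The planner's loop stops after at most $L$ iterations. Its output satisfies $\Gamma_1,\Gamma_2\ge G>0$ and*
$$\Gamma_1\Gamma_2\le36H^5L^2\,W(\sigma).\tag{10}$$
*On $\mathcal E$, every round is valid.*

*Proof.* Suppose that the loop does not stop at index $k$. By (8),
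$$LH^2\lambda_{k+1}\ge I^{k+1}>HR\lambda_k\ge LH^2\lambda_k\ge I^k.$$
Thus $\lambda_{k+1}>\lambda_k$ and $I^{k+1}>I^k$. There are only $L$ levels, which bounds the number of iterations.

From now on, let $k$ be the stopping index. We have $0<I^0\le I^k\le HR\lambda_k$, so both numbers $\Gamma_i$ are at least $G=2I^0$.

By Lemma 5.5, every trajectory of the estimated game is at least $e^{-1/2}>1/2$ times as likely under the pair $\tau_{k+1},\tau_k$ as under the pair $\xi_k,\tau_k$. Combining this with (8) gives
$$\Gamma_1\Gamma_2=9HR\lambda_kI^k\le18H^2RL\,W(\sigma),$$
which is (10).

Now assume $\mathcal E$. Apply (9) with $\ell=0$ to both components of $\rho$. This gives $\mathrm{exploit}(\rho)\le2I^0=G$ and $|V^*-\hat V(s_1)|\le I^0$. Consequently, mutating any $\ell$-safe policy produces a policy of loss at most $I^0+H\ell+I$, where $I$ is the number returned by that call.

For $\tau_k$, either $k=0$ and $\ell=0$, or $H\ell=HR\lambda_{k-1}<I^k$. Its loss is therefore at most $3I^k$. For $\tau_{k+1}$, the loss is at most $I^0+HR\lambda_k+I^{k+1}\le3HR\lambda_k$. ∎

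To finish, let $g_t$ be the value of $g$ used in episode $t$. Let $X_t=\sum_hu(z_h)^2$ be the squared uncertainty met in that episode, and let $Y_t$ be its conditional expectation given the past. Both players follow the probe with probability $p_1p_2$. On $\mathcal E$, (6) and (10) therefore give
$$Y_t\ge\frac{g_t^2}{\Gamma_1\Gamma_2}\cdot\frac{W(\sigma)}{3H^2}\ge\frac{g_t^2}{108H^7L_t^2}.$$

By Lemma A.2, with probability at least $1-\delta/2$ we have $\sum_{i\le t}Y_i\le12Z\iota_tL_t$ for all $t$. Since $g_t$ is nonincreasing and $L_t$ is nondecreasing,
$$t\,g_t^2\le1296\,H^7Z\iota_tL_t^3.$$
Lemma 5.4 gives the stated bound. Each episode uses $S$ linear programs to solve the estimated game and at most $L+2$ calls to Mutate, each with $SL$ linear programs. ∎

### 5.2 Proof of Theorem 5.2

We first check the accuracy of the measurements. Let $d(s)$ be the true probability of visiting $s$ under the current probe $\sigma$, and let $\theta$ denote the true game.

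**Lemma 5.8.** *With probability at least $1-\delta$, in every round $k$ and for all $s,o$,*
$$|\hat d(s)-d(s)|\le\alpha_k,\qquad|\hat F(s,o)-d(s)\langle\theta_s^o,\phi_s\rangle|\le\alpha_k.$$

*Proof.* We have $p_i\sigma_i=[(1-p_i)c_i+p_i\sigma_i]-(1-p_i)c_i$. By bilinearity of the trajectory law, (3) is an unbiased estimate of $\mathbb E^\sigma f$. Because $\sigma$ is Markov, the expectations being estimated are $d(s)$ and $d(s)\langle\theta_s^o,\phi_s\rangle$.

Given the earlier rounds, the episodes in a block are independent and identically distributed. There are four blocks and at most $S(S+2)\le3S^2$ functions, all with values in $[0,1]$. By Hoeffding's inequality, all block averages are within $\eta_k$ of their means, except with probability at most
$$24S^2e^{-2N_k\eta_k^2}\le\frac{3\delta}{8k^2}.$$
These probabilities sum to less than $\delta$. When the averages are this accurate, the error of (3) is at most $4\eta_k/(p_1p_2)=\alpha_k$. Clipping does not increase it. ∎

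Work on this event for the rest of the proof. The true game then satisfies (4) in every round, so $\Theta$ is never empty.

**Lemma 5.9.** *Every round is valid, and every completed round at least doubles $\prod_s\det\Lambda_s$.*

*Proof.* In round $k$, both $\hat\theta$ and $\theta$ satisfy all earlier constraints (4). Hence $|\langle\hat\theta_s^o-\theta_s^o,v_s\rangle|\le4$ for each vector $v_s$ added so far, and
$$\|\hat\theta_s^o-\theta_s^o\|^2_{\Lambda_s}\le AB+16k.$$
Fix a Markov profile $\pi$. Apply Cauchy–Schwarz and sum over $o$. Under $\pi$, the error in the mean reward at $s$ and the total variation error in the next-state law are then each at most $u^\pi(s)$.

True continuation values lie in $[0,H-1]$, so changing the model at $s$ changes the one-step backup by at most $Hu^\pi(s)$. Unrolling along the estimated transitions gives
$$|V(\pi)-\hat V(\pi)|\le HJ(\pi),\tag{11}$$
where $\hat V(\pi)$ is the payoff in $\hat\theta$.

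Similarly, let $j(s)$ be the estimated expected sum of $u^\pi$ from $s$ onward. It lies in $[0,H-1]$ after the first layer, so $j(s)\le Hu^\pi(s)+\mathbb E^\pi[j(s')\mid s]$. Unrolling along the true transitions gives
$$J(\pi)\le H\,\mathbb E^\pi\sum_hu^\pi(s_h).\tag{12}$$

Apply (11) to a deterministic Markov best response against each component of $\rho$. Since $\rho$ is an equilibrium of $\hat\theta$ and $\sigma$ maximizes $J$ among these deviations, $\mathrm{exploit}(\rho)\le2HJ(\sigma)=G$. The nondeviating component of $\sigma$ thus has loss at most $G$, and the other has loss at most $H$. So the round is valid.

By (12) with $\pi=\sigma$, some state $s$ satisfies
$$d(s)\|\phi_s\|_{\Lambda_s^{-1}}\ge\frac{J(\sigma)}{HS\gamma_k}=2\alpha_k.$$
We have $\|\phi_s\|_{\Lambda_s^{-1}}\le\|\phi_s\|_2\le1$ and $\hat d(s)\ge d(s)-\alpha_k$. It follows that $\|v_s\|_{\Lambda_s^{-1}}\ge1$. The update multiplies $\det\Lambda_s$ by $1+\|v_s\|^2_{\Lambda_s^{-1}}\ge2$, and no other determinant decreases. ∎

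Suppose that episode $t$ lies in round $k$. Each vector added in a round $i<k$ has squared Euclidean norm at most $\alpha_i^{-2}\le N_i$, and $\sum_{i<k}N_i\le t$. All eigenvalues of every $\Lambda_s$ are therefore at most $1+t$. Lemma 5.9 gives $2^{k-1}\le(1+t)^Z$, that is, $k\le K_t$.

Let $g$ be its value in round $k$. It was at least this large in all earlier rounds. Using $N_i\le2\ln(8Si/\delta)/\eta_i^2$ and $\gamma_i^2\le68S^2K_t$, we obtain
$$t\le\sum_{i\le k}4N_i\le\frac{2048\cdot68\;H^6S^4K_t^2\ln(8SK_t/\delta)}{g^4}.$$
Since $2048\cdot68<20^4$, Lemma 5.4 gives the stated bound. A planner call consists of one linear feasibility problem with $O(S^2(AB+k))$ constraints, $S$ matrix games, and two dynamic programs. ∎

## 6 Conclusion

Last-iterate convergence in episodic zero-sum Markov games needs no coverage assumption. Mutation toward a certified reference strategy gives the optimal exponent $1/2$ with observed actions. Under bandit feedback it gives $1/4$, which is optimal for public rules.

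The results have three limits. The played strategies are mixtures of two Markov policies, and both players must follow the protocol. We have not optimized the dependence on $H,S,A,B$. Finally, our $t^{-1/4}$ lower bound does not cover rules that also learn from a player's private record of its own actions.

## References

- Y. Abbasi-Yadkori, D. Pál, and C. Szepesvári. Improved algorithms for linear stochastic bandits. NeurIPS, 2011.
- K. Abe, M. Sakamoto, and A. Iwasaki. Mutation-driven follow the regularized leader for last-iterate convergence in zero-sum games. UAI, 2022. arXiv:2206.09254.
- M. G. Azar, I. Osband, and R. Munos. Minimax regret bounds for reinforcement learning. ICML, 2017.
- Y. Bai and C. Jin. Provable self-play algorithms for competitive reinforcement learning. ICML, 2020.
- Y. Cai, H. Luo, C.-Y. Wei, and W. Zheng. Uncoupled and convergent learning in two-player zero-sum Markov games with bandit feedback. NeurIPS, 2023.
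- Y. Cai, H. Luo, C.-Y. Wei, and W. Zheng. From average-iterate to last-iterate convergence in games: A reduction and its applications. NeurIPS, 2025.
- T. Cover and J. Thomas. *Elements of Information Theory*, 2nd edition. Wiley, 2006.
- C. Dann, L. Li, W. Wei, and E. Brunskill. Policy certificates: Towards accountable reinforcement learning. ICML, 2019.
- C. Fiegel, P. Ménard, T. Kozuno, M. Valko, and V. Perchet. The harder path: Last iterate convergence for uncoupled learning in zero-sum games with bandit feedback. ICML, 2025.
- C. Fiegel, P. Ménard, T. Kozuno, M. Valko, and V. Perchet. Optimal last-iterate convergence in matrix games with bandit feedback using the log-barrier. arXiv:2604.15242, 2026.
- S. Hait, P. Li, H. Luo, and M. Zhang. Near-optimal last-iterate convergence for zero-sum games with bandit feedback and opponent actions. arXiv:2605.09363, 2026.
- K. Khezeli and E. Bitar. Safe linear stochastic bandits. AAAI, 2020.
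- J. Liu, Y. Li, R. Wang, and L. F. Yang. Uniform last-iterate guarantee for bandits and reinforcement learning. arXiv:2402.12711, 2024.
- Q. Liu, T. Yu, Y. Bai, and C. Jin. A sharp analysis of model-based reinforcement learning with self-play. ICML, 2021.
- J. Perolat et al. From Poincaré recurrence to convergence in imperfect information games: Finding equilibrium via regularization. ICML, 2021.
- Q. Xie, Y. Chen, Z. Wang, and Z. Yang. Learning zero-sum simultaneous-move Markov games using function approximation and correlated equilibrium. COLT, 2020.
- Y. Zhang. Minimax last-iterate convergence in matrix games with observed actions. arXiv:2609.34656, 2026a.
- Y. Zhang. Fast last-iterate convergence in zero-sum Markov games with bandit feedback. arXiv:2610.05968, 2026b.

## A Additional Lemmas

Both lemmas use the notation of Section 5.1.

**Lemma A.1.** *With probability at least $1-\delta/2$, inequalities (5) and (6) hold in every episode.*

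**Lemma A.2.** *With probability at least $1-\delta/2$, $\sum_{i\le t}Y_i\le12Z\iota_tL_t$ for all $t$.*

## B Proofs

### B.1 Proof of Theorem 5.3

Fix $T$ with $\Delta:=9\epsilon_T\le1/2$. Let the actions be $\pm1$, and identify strategies with their means $x,y\in[-1,1]$. For $\nu\in\{\Delta,-\Delta\}$, consider the game whose reward is Bernoulli with mean $\frac12+\frac18(a-\nu)b$. Its value is $1/2$, and
$$\mathrm{exploit}(x,y)=\frac{|x-\nu|}8+\frac{|y|-\nu y}8\ge\frac{|x-\nu|}8+\frac{|y|}{16}.$$
All reward means lie in $[5/16,11/16]$. On this interval, the Bernoulli divergence satisfies
$$\mathrm{kl}(q,q')\le\frac{(q-q')^2}{q'(1-q')}\le5(q-q')^2.$$

Let $E$ be the event that $x_T>0$ and $|y_t|\le16\epsilon_t$ for all $t\le T$. By the assumed guarantee, $E$ has probability at least $3/4$ when $\nu=\Delta$ and at most $1/4$ when $\nu=-\Delta$. By Pinsker's inequality, the two laws of any record that determines $E$ have Kullback–Leibler divergence at least $1/2$.

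First take the record of all seeds, actions, and rewards up to episode $T$. Given the actions, the two reward means differ by $\Delta/4$. The chain rule gives $5T\Delta^2/16\ge1/2$, and hence $\epsilon_T\ge1/(8\sqrt T)$.

For a public rule, record only the seeds and rewards. Stop just before the first episode with $|y_t|>16\epsilon_t$, or at $T$ if there is none. This record determines $E$. In each recorded episode, the two conditional reward means differ by $\Delta|y_t|/4\le4\Delta\epsilon_t$. The chain rule gives $80\Delta^2\sum_{t\le T}\epsilon_t^2\ge1/2$, so
$$\epsilon_T^2\sum_{t\le T}\epsilon_t^2\ge\frac1{12960}$$
for all large $T$. If $\epsilon_t=o(t^{-1/4})$, the left side tends to zero, a contradiction. ∎

### B.2 Proof of Lemma A.1

For each $z$, regard the successive outcomes at $z$ as an i.i.d. sequence drawn in advance. Let $\hat r_n,\hat P_n$ be the estimates from its first $n$ terms. Hoeffding's inequality gives
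$$\Pr(|\hat r_n-r|^2>\iota_n/n)\le2e^{-2\iota_n}.$$
The method of types on an alphabet of size at most $S$ [Cover and Thomas, 2006, Theorem 11.2.1] gives
$$\Pr(\mathrm{KL}(\hat P_n,P)>\iota_n/n)\le(n+1)^Se^{-\iota_n}.$$
The sum of these bounds is at most $\delta/(2Z(n+1)^2)$. So, with probability at least $1-\delta/2$, neither deviation occurs for any $z$ and $n\ge1$. Work on this event.

If $u(z)<1$, then $|\hat r-r|\le u(z)$ and $\mathrm{KL}(\hat P,P)\le u(z)^2$ at $z$. By Pinsker's inequality, the total variation distance is at most $u(z)$. If $u(z)=1$, the reward and total variation bounds are trivial. This proves (5).

For (6), let $f$ take values in $[0,H-1]$. Pointwise,
$$\hat P\le(1+1/H)P+(1+H)\big(\sqrt{\hat P}-\sqrt P\big)^2.$$
Moreover, $\sum_{s'}(\sqrt{\hat P}-\sqrt P)^2\le\mathrm{KL}(\hat P,P)$. When $u(z)<1$, it follows that
$$(\hat Pf)(z)\le(1+1/H)(Pf)(z)+(H^2-1)u(z)^2.$$
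This also holds when $u(z)=1$, because $\hat Pf\le H-1$.

Now let $f(s)$ be the estimated expected sum of $u^2$ from $s$ onward under $\sigma$. It lies in $[0,H-1]$ after the first layer, so
$$f(s)\le\mathbb E^\sigma\big[H^2u(z)^2+(1+1/H)f(s')\mid s\big].$$
Unrolling and using $(1+1/H)^H<3$ proves (6). ∎

### B.3 Proof of Lemma A.2

We have $X_t/H\in[0,1]$, and $e^{-x}\le1-x/2$ on $[0,1]$. Therefore
$$\exp\Big(\frac1H\sum_{i\le t}\big(Y_i/2-X_i\big)\Big)$$
is a nonnegative supermartingale that starts at one. By Ville's inequality, with probability at least $1-\delta/2$, for all $t$,
$$\sum_{i\le t}Y_i\le2\sum_{i\le t}X_i+2H\ln(2/\delta).$$

Each triple is visited at most once per episode. Its first visit contributes $1$ to $\sum_{i\le t}X_i$, and a visit preceded by $n\ge1$ others contributes at most $4\iota_t/n$. Thus
$$\sum_{i\le t}X_i\le Z\big(1+4\iota_t(1+\ln t)\big)\le5Z\iota_tL_t.$$
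The claim follows from $H\le Z$ and $\ln(2/\delta)\le\iota_t$. ∎
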